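\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}^n}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Navier--Stokes equations in the half-space]{A short proof of global in time solvability of the Navier--Stokes equations in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Chang and Jin. Let $0<\al<2$ and $\al+1=\frac np+\frac2q$. A solenoidal velocity in $\dot B^{\al-2/q}_{pq,0}(\R_+)$ that is small in $\dot B^{-2/q_0}_{p_0q_0,0}(\R_+)$, where $\frac n{p_0}+\frac2{q_0}=1$, generates a global Navier--Stokes flow in $L^q(0,\infty;\dot B^\al_{pq}(\R_+))\cap L^{q_0}(0,\infty;L^{p_0}(\R_+))$, unique in the second space. Of the Stokes system we use only the classical semigroup theory in $L^r$, and of the nonlinear term only H\"older's inequality. The proof works for every such pair $(p_0,q_0)$ and gives $\dot B^\al_{p1}$ in place of $\dot B^\al_{pq}$.
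\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the Navier--Stokes system in the half-space $\R_+$, $n\ge2$,
\begin{equation}\label{NS}
\begin{gathered}
u_t-\Delta u+\na\pi=-\dv(u\otimes u),\qquad \dv u=0\quad\text{in }\R_+\times(0,\infty),\\
u|_{t=0}=h,\qquad u|_{x_n=0}=0,
\end{gathered}
\end{equation}
with velocity $u$, pressure $\pi$ and initial velocity $h$. If $u$ is a solution, so is $\la u(\la x,\la^2t)$. The Besov spaces of data that are critical for this scaling are $\dot B^{n/p-1}_{pq}$.

Such data have been considered by many authors. M. Cannone, F. Planchon and M. Schonbek \cite{CPS} obtained global solutions for $h\in L^3({\mathbb R}^3_+)$ with a small Besov norm of negative order. R. Farwig, H. Sohr and W. Varnhorn \cite{FSV} described the data that give solutions in Serrin's class. R. Danchin and P. Zhang \cite{DZ} worked in the range $\frac n3<p<n$, with variable density, using time-weighted maximal regularity.

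T. Chang and B. J. Jin \cite[Theorem 1.1]{CJ} constructed global solutions in $L^q(0,\infty;\dot B^\al_{pq})$ for all $0<\al<2$. Their proof combines estimates of the Green tensor, a study of the Helmholtz projection in Besov spaces, trace theorems, parabolic singular integrals, real and complex interpolation, and a fractional Leibniz rule. They later treated $q=\infty$ \cite{CJ2} and, by semigroup estimates and interpolation, data of negative order in exterior domains \cite{CJ3}. An extensive theory of the Stokes operator in homogeneous Besov spaces on $\R_+$ is due to D. Breit and A. Gaudin \cite{BG}.

Our aim is to prove the theorem of \cite{CJ} without this machinery. We obtain it in the following form.

\begin{theo}\label{thm-navier}
Let $1<p,q<\infty$ and $0<\al<2$ satisfy $\al+1=\frac np+\frac2q$, and let $1<p_0,q_0<\infty$ be any exponents with $\frac n{p_0}+\frac2{q_0}=1$. There is $\epsilon_*=\epsilon_*(n,p,p_0)>0$ such that, whenever
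\[
h\in\dot B^{\al-2/q}_{pq,0}(\R_+),\qquad \dv h=0,\qquad \|h\|_{\dot B^{-2/q_0}_{p_0q_0,0}(\R_+)}<\epsilon_*,
\]
problem \eqref{NS} has a weak solution
\[
u\in L^q(0,\infty;\dot B^\al_{p1}(\R_+))\cap L^{q_0}(0,\infty;L^{p_0}(\R_+)).
\]
It has no other weak solution in $L^{q_0}(0,\infty;L^{p_0}(\R_+))$.
\end{theo}

\begin{rem}
Since $\dot B^\al_{p1}\subset\dot B^\al_{pq}\cap\dot H^\al_p$, this contains \cite[Theorem 1.1]{CJ}, which asserts the result for some pair $(p_0,q_0)$ and with $\dot B^\al_{pq}$. The decomposition of the pressure in \cite[Theorem 1.2]{CJ} is a separate statement, which we do not reprove.
\end{rem}

The pair $(p_0,q_0)$ is fixed from now on; note that $p_0>n$ and $q_0>2$. The linear problem behind Theorem \ref{thm-navier} is
\begin{equation}\label{St}
\begin{gathered}
u_t-\Delta u+\na\pi=\dv\F,\qquad \dv u=0\quad\text{in }\R_+\times(0,\infty),\\
u|_{t=0}=h,\qquad u|_{x_n=0}=0.
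\end{gathered}
\end{equation}
We measure its solutions by the scale invariant quantities
\[
[w]_{\be,r,\rho}=\big\|\,t^{\frac12(1+\be-\frac nr)}\,|w(t)|_{\be,r}\big\|_{L^\rho_*},\qquad L^\rho_*=L^\rho\big((0,\infty),\tfrac{dt}t\big).
\]
Here $|\cdot|_{\be,r}$ is the $L^r$ norm $\|\cdot\|_r$ if $\be=0$, and a $\dot B^\be_{r1}$ norm if $0<\be<2$; see \eqref{norm}. Thus $[w]_{0,p_0,q_0}$ is the norm of $L^{q_0}(0,\infty;L^{p_0})$, and $[w]_{\al,p,q}$ dominates that of $L^q(0,\infty;\dot B^\al_{p1})$.

\begin{theo}\label{thm-stokes}
Let $h\in\dot B^{-2/q_0}_{p_0q_0,0}(\R_+)$ with $\dv h=0$, and let $\F\in L^1(0,T;L^{p_0/2}(\R_+))$ for all $T<\infty$. Problem \eqref{St} has a weak solution $v$ with data $(h,0)$ and a weak solution $V[\F]$ with data $(0,\F)$, linear in $\F$, such that the following hold for $0\le\be<2$, $1<r<\infty$ and $1\le\rho\le\infty$, with constants independent of $\rho$.
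\begin{itemize}
\item[(1)] If $\frac nr<1+\be$, then $[v]_{\be,r,\rho}\le c\|h\|_{\dot B^{n/r-1}_{r\rho,0}(\R_+)}$.
\item[(2)] If $1<m\le r$ and $\be+\frac nm-\frac nr<2$, then
\[
\big[V[\F]\big]_{\be,r,\rho}\le c\big\|t^{\frac12(3-\frac nm)}\|\dv\F(t)\|_m\big\|_{L^\rho_*}+c\big\|t^{\frac12(2-\frac nm)}\|\F(t)\|_m\big\|_{L^\rho_*}.
\]
The last term can be omitted if $m<n$.
\end{itemize}
\end{theo}

Three observations keep the proofs short. First, convolution with kernels supported in $\R_+$ splits $h$ into smooth solenoidal pieces that vanish near the boundary. Each piece lies in the domain of the Stokes operator, and the triangle inequality suffices to add up their contributions. Second, the singularity $(t-\tau)^{-\al/2}$ in Duhamel's formula is integrable, so maximal regularity is not needed. Third, the Besov norm can be left out of the iteration. Once $u$ and $\na u$ are controlled in $L^{3p}$, two applications of H\"older's inequality lead from $L^{3p}$ through $L^{3p/2}$ to $L^p$.

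The individual tools are known. The iteration in time-weighted norms is that of T. Kato \cite{Ka} and F. Weissler \cite{We}; for weighted $L^\rho$ norms see B. Haak and P. Kunstmann \cite{HK}. Propagating a further norm along a small solution is the usual persistence argument \cite{LR}, and the last step of the uniqueness proof goes back to \cite{FJR}. One-sided kernels with vanishing moments were used by V. Rychkov \cite{Ry}, and a reproducing formula of the type \eqref{repro} by M. Costabel, A. McIntosh and R. Taggart \cite{CMT}. Shifted mollifiers that preserve incompressibility and the no-slip condition appear, for example, in \cite{BKR}. Our contribution is the way these tools are combined.

Section \ref{notation} fixes the spaces and the notion of solution, and Section \ref{prelim} collects standard estimates. Theorem \ref{thm-stokes} is proved in Section \ref{linear} and Theorem \ref{thm-navier} in Section \ref{nonlinear}. The appendix proves a density lemma that is needed only for uniqueness.

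\section{\bf Notations, function spaces and weak solutions}\label{notation}

We write $x=(x',x_n)$, $r'=\frac r{r-1}$, $(u\otimes w)_{ki}=u_kw_i$, $(\dv F)_i=\sum_k\partial_kF_{ki}$ and $F:\na\Phi=\sum_{k,i}F_{ki}\partial_k\Phi_i$. A kernel $\kappa$ is rescaled by $\kappa_\la(x)=\la^{-n}\kappa(x/\la)$. Young's inequality on the multiplicative group $(0,\infty)$ reads
\begin{equation}\label{young}
\Big\|\int_0^\infty k(\tau/t)f(\tau)\frac{d\tau}\tau\Big\|_{L^\rho_*}\le\|k\|_{L^1_*}\|f\|_{L^\rho_*}.
\end{equation}

Let $\dot\Delta_j$, $j\in\mathbb Z$, be the Littlewood--Paley blocks. The space $\dot B^s_{r\rho}(\R)$ consists of the tempered distributions $g=\sum_j\dot\Delta_jg$ with $(2^{js}\|\dot\Delta_jg\|_r)_j\in\ell^\rho$; see \cite[Chapter 2]{BCD}. Bernstein's inequality gives
\begin{equation}\label{embed}
\dot B^{n/p-1}_{pq}(\R)\subset\dot B^{n/r-1}_{r\rho}(\R),\qquad r\ge p,\quad\rho\ge q.
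\end{equation}
The space $\dot B^s_{r\rho}(\R_+)$ consists of restrictions and carries the quotient norm. We identify an element of $\dot B^s_{r\rho,0}(\R_+)$ with its zero extension. So $\dot B^s_{r\rho,0}(\R_+)$ is the subspace of $\dot B^s_{r\rho}(\R)$ of distributions supported in $\overline{\R_+}$, and the condition $\dv h=0$ is read in $\R$ (see Remark \ref{normal}).

Extend functions on $\R_+$ by $Ef(x)=3f(x',-x_n)-2f(x',-2x_n)$ for $x_n<0$. For $f$ in any $L^a(\R_+)$, $1<a<\infty$, put
\begin{equation}\label{norm}
|f|_{0,r}=\|f\|_r,\qquad |f|_{\be,r}=\sum_j2^{j\be}\|\dot\Delta_jEf\|_r\quad(0<\be<2).
\end{equation}
These seminorms may be infinite. By Fatou's lemma they are lower semicontinuous on $L^a$, so they obey the triangle inequality for series and integrals that converge in $L^a$. We have $\|f\|_{\dot B^\be_{r1}(\R_+)}\le|f|_{\be,r}$ for $\be>0$, and $\|\na f\|_r\le c|f|_{1,r}$. If $f\in W^{2,r}(\R_+)$, then $Ef\in W^{2,r}(\R)$ and $\|\dot\Delta_jEf\|_r\le c\min\{\|f\|_r,4^{-j}\|\na^2f\|_r\}$. Summing over $j$,
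\begin{equation}\label{interp}
|f|_{\be,r}\le c\|f\|_r^{1-\be/2}\|\na^2f\|_r^{\be/2},\qquad0\le\be<2.
\end{equation}

A field $f$ on $\R_+$ is \emph{solenoidal} if $\int_{\R_+}f\cdot\na\Psi\,dx=0$ for all $\Psi\in C^1_c(\overline{\R_+})$. The solenoidal fields in $L^r(\R_+)$ form the space $L^r_\sigma$. We set
\[
\mathcal D=\{\phi\in C_c^\infty(\overline{\R_+}):\ \dv\phi=0,\ \phi|_{x_n=0}=0\}.
\]

\begin{defin}[Weak solutions]
Let $u$ and $\F$ be locally integrable on $\overline{\R_+}\times[0,\infty)$. We call $u$ a weak solution of \eqref{St} if $u(t)$ is solenoidal for almost every $t$ and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R_+}u\cdot(\Phi_t+\Delta\Phi)\,dxdt=\int_0^\infty\!\!\int_{\R_+}\F:\na\Phi\,dxdt-\langle h,\Phi(0)\rangle
\end{equation}
for all $\Phi\in C_c^\infty(\overline{\R_+}\times[0,\infty))$ with $\Phi(t)\in\mathcal D$ for every $t$. In the last term $h$ acts on any $C_c^\infty(\R)$ extension of $\Phi(0)$. A weak solution of \eqref{NS} is a weak solution of \eqref{St} with $\F=-u\otimes u$.
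\end{defin}

\begin{rem}\label{normal}
Our reading of $\dv h=0$ includes the customary requirement that $h_n$ vanish on the boundary. This costs no generality. Suppose that in Theorem \ref{thm-navier} we know only that $\dv h=0$ in the open half-space, and let $s=\frac np-1$. If $s\ge\frac1p$, then $\dv h=0$ in $\R$ anyway, because for $q<\infty$ no nonzero element of $\dot B^{s-1}_{pq}(\R)$ is supported in a hyperplane. If $s<\frac1p$, both spaces of data have the form $\dot B^\gamma_{r\rho}$ with $\frac1r-1<\gamma<\frac1r$. On such spaces the characteristic function of $\R_+$ is a multiplier, so the Helmholtz projection $\mathbb P$, which is composed of reflections and Riesz transforms, is bounded. We may then replace $h$ by $\mathbb Ph$ without changing \eqref{weak}. For these standard properties of Besov spaces, which are not used again, see \cite{Tr,Ga}.
\end{rem}

\section{\bf Preliminary estimates}\label{prelim}

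\subsection{Stokes semigroup}
The following classical result is all that we quote about the Stokes system. See \cite{BM,FS}, and \cite{Mc,Uk} for earlier work.

\begin{lemm}\label{semigroup}
Let $1<r<\infty$. The Helmholtz projection $\mathbb P$ of $L^r(\R_+)$ onto $L^r_\sigma$ is bounded. Let $A=A_r=-\mathbb P\Delta$ on $D(A_r)=W^{2,r}\cap W^{1,r}_0\cap L^r_\sigma$. Then $-A$ generates a bounded analytic $C_0$-semigroup on $L^r_\sigma$, and
\[
\|\na^2f\|_r\le c\|Af\|_r,\qquad f\in D(A_r).
\]
The operators $\mathbb P$ and $S(t)=e^{-tA}\mathbb P$ do not depend on $r$ and are symmetric for the pairing of $L^r$ with $L^{r'}$.
\end{lemm}

For $F\in L^m$, $1<m<\infty$, define $S(t)\dv F$ by
\[
\langle S(t)\dv F,g\rangle=-\int_{\R_+}F:\na S(t)g\,dx,\qquad g\in C_c^\infty(\R_+).
\]
If $\dv F=f\in L^a$ for some $1<a<\infty$, this equals $S(t)f$. Indeed, $S(t)g$ belongs to $W_0^{1,m'}\cap L^{a'}$, in which $C_c^\infty(\R_+)$ is dense.

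\begin{lemm}
Let $1<m\le r<\infty$, $0\le\be<2$ and $\mu=\be+\frac nm-\frac nr$. Then
\begin{align}
|S(t)f|_{\be,r}&\le c\|f\|_r^{1-\be/2}\|\na^2f\|_r^{\be/2}\qquad\text{for }f\in D(A_r),\label{S0}\\
|S(t)f|_{\be,r}&\le ct^{-\mu/2}\|f\|_m,\label{S1}\\
|S(t)\dv F|_{\be,r}&\le ct^{-(1+\mu)/2}\|F\|_m.\label{S2}
\end{align}
\end{lemm}

\begin{proof}
For $f\in D(A_r)$ we have $\|\na^2S(t)f\|_r\le c\|S(t)Af\|_r\le c\|\na^2f\|_r$, so \eqref{interp} gives \eqref{S0}. By analyticity,
\begin{equation}\label{analytic}
\|S(t)f\|_r+t\|\na^2S(t)f\|_r\le c\|f\|_r.
\end{equation}
With \eqref{interp} this gives \eqref{S1} for $m=r$. With the Gagliardo--Nirenberg inequality, \eqref{analytic} in $L^m$ gives \eqref{S1} for $\be=0$ and $\mu\le1$. The general case follows from these two by the semigroup property. In particular $\|\na S(t)g\|_{m'}\le ct^{-1/2}\|g\|_{m'}$, so $\|S(t)\dv F\|_m\le ct^{-1/2}\|F\|_m$ by duality. Now apply \eqref{S1} to $S(t)\dv F=S(\frac t2)S(\frac t2)\dv F$ to get \eqref{S2}.
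\end{proof}

\begin{lemm}\label{core}
For $1<r<\infty$, the set $\mathcal D$ is dense in $D(A_r)$ for the $W^{2,r}$ norm.
\end{lemm}

An elementary proof is included in Appendix \ref{app}.

\subsection{Kernels with vanishing moments}

\begin{lemm}\label{means}
Let $\kappa\in C_c^\infty(\R)$ have vanishing moments of orders $0$ and $1$, and let $-1<s<2$. Then
\[
\big\|\la^{-s}\|\kappa_\la*g\|_r\big\|_{L^\rho_*}\le c\|g\|_{\dot B^s_{r\rho}(\R)}.
\]
\end{lemm}

\begin{proof}
Taylor's formula bounds $\|\kappa_\la*\dot\Delta_jg\|_r$ by $c\la^2\|\na^2\dot\Delta_jg\|_r$. Bernstein's inequality bounds it by $c2^{-j}\|\na\kappa_\la\|_1\|\dot\Delta_jg\|_r$. Therefore
\[
\la^{-s}\|\kappa_\la*g\|_r\le c\sum_j\min\{(2^j\la)^{2-s},(2^j\la)^{-1-s}\}\,2^{js}\|\dot\Delta_jg\|_r.
\]
Apply \eqref{young} to the function equal to $2^{js}\|\dot\Delta_jg\|_r$ on $[2^{-j},2^{1-j})$.
\end{proof}

\section{\bf Proof of Theorem \ref{thm-stokes}}\label{linear}

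\subsection{Estimate of $v$}
Fix $\varphi\in C_c^\infty(\R_+)$ with integral $1$ and with vanishing moments of orders $1$ and $2$. For instance, take $\varphi=3\zeta_1-3\zeta_2+\zeta_3$, where $\zeta\in C_c^\infty(\R_+)$ has integral $1$. Let $\theta(x)=x\varphi(x)$, and define
\[
h^\la=(\dv\theta)_\la*h=\dv H^\la,\qquad H^\la_{ki}=\la\,(\theta_k)_\la*h_i.
\]
Since $(\dv\theta)_\la=-\la\partial_\la\varphi_\la$, we have
\begin{equation}\label{repro}
\int_{1/N}^Nh^\la\frac{d\la}\la=\varphi_{1/N}*h-\varphi_N*h\longrightarrow h\quad\text{in }\mathcal S'(\R)\text{ as }N\to\infty.
\end{equation}
Here we used $\|\varphi_N*h\|_{p_0}\le c\sum_j\min\{1,(2^jN)^{-1}\}\|\dot\Delta_jh\|_{p_0}=O(N^{-2/q_0})$.

Let $s=\frac nr-1$, so that $-1<s<\be<2$, and assume that the norm of $h$ in (1) is finite. Lemma \ref{means} applies to $\theta$ and to its derivatives. Hence
\[
\omega(\la)=\la^{-s}\big(\la^{-1}\|H^\la\|_r+\|h^\la\|_r+\la^2\|\na^2h^\la\|_r\big)\quad\text{satisfies}\quad\|\omega\|_{L^\rho_*}\le c\|h\|_{\dot B^s_{r\rho}}.
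\]
The field $h^\la$ is divergence free. Its support lies in $\overline{\R_+}+\la\operatorname{supp}\varphi$, at a positive distance from the boundary. Thus $h^\la\in D(A_r)$, and \eqref{S0} and \eqref{S2} give
\[
|S(t)h^\la|_{\be,r}\le c\min\{\la^{-\be},\la t^{-(1+\be)/2}\}\,\la^s\omega(\la).
\]
Consequently
\begin{equation}\label{major}
t^{\frac{\be-s}2}\int_0^\infty|S(t)h^\la|_{\be,r}\frac{d\la}\la\le c\int_0^\infty\min\Big\{\Big(\frac\la{\sqrt t}\Big)^{s-\be},\Big(\frac\la{\sqrt t}\Big)^{1+s}\Big\}\omega(\la)\frac{d\la}\la.
\end{equation}
As $s-\be<0<1+s$, inequality \eqref{young} in the variable $\sqrt t$ bounds the $L^\rho_*$ norm of the right side by $c\|h\|_{\dot B^s_{r\rho}}$. The case $(\be,r,\rho)=(0,p_0,q_0)$ shows that
\[
v(t)=\int_0^\infty S(t)h^\la\,\frac{d\la}\la
\]
converges absolutely in $L^{p_0}_\sigma$. The general case is then assertion (1).

\subsection{Estimate of $V$}
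By \eqref{S2}, the integral
\[
V(t)=V[\F](t)=\int_0^tS(t-\tau)\dv\F(\tau)\,d\tau
\]
defines an element of $L^1(0,T;L^{p_0/2}_\sigma)$ for every $T$. Let $\mu=\be+\frac nm-\frac nr<2$ and
\[
f_0(\tau)=\tau^{\frac12(2-\frac nm)}\|\F(\tau)\|_m,\qquad f_1(\tau)=\tau^{\frac12(3-\frac nm)}\|\dv\F(\tau)\|_m.
\]
Using \eqref{S2} for $\tau<t/2$ and \eqref{S1} for $\tau>t/2$, we find
\[
t^{\frac12(1+\be-\frac nr)}|V(t)|_{\be,r}\le c\int_0^{t/2}k_0(\tau/t)f_0(\tau)\frac{d\tau}\tau+c\int_{t/2}^tk_1(\tau/t)f_1(\tau)\frac{d\tau}\tau,
\]
where
\[
k_0(y)=(1-y)^{-\frac{1+\mu}2}y^{\frac n{2m}},\qquad k_1(y)=(1-y)^{-\frac\mu2}y^{\frac12(\frac nm-1)}.
\]
With respect to $dy/y$, the function $k_0$ is integrable on $(0,\frac12)$ and $k_1$ is integrable on $(\frac12,1)$. So \eqref{young} gives (2). If $m<n$, then $k_1$ is integrable on all of $(0,1)$. In that case we use \eqref{S1} for every $\tau$, and $f_0$ does not appear.

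\subsection{Weak formulation}
For $\Phi$ as in \eqref{weak} and $\tau\ge0$,
\[
\int_\tau^\infty S(t-\tau)(\Phi_t+\Delta\Phi)(t)\,dt=\int_\tau^\infty\frac d{dt}\big(S(t-\tau)\Phi(t)\big)dt=-\Phi(\tau).
\]
By \eqref{S1} the integral converges in every $W^{1,r}$, $1<r<\infty$. Fubini's theorem, justified by \eqref{S2} and \eqref{major}, now gives
\begin{align*}
\int_0^\infty\!\!\int_{\R_+}V\cdot(\Phi_t+\Delta\Phi)\,dxdt&=\int_0^\infty\!\!\int_{\R_+}\F:\na\Phi\,dxd\tau,\\
\int_0^\infty\!\!\int_{\R_+}v\cdot(\Phi_t+\Delta\Phi)\,dxdt&=-\int_0^\infty\langle h^\la,\Phi(0)\rangle\frac{d\la}\la=-\langle h,\Phi(0)\rangle.
\end{align*}
The last equality is \eqref{repro}. This proves Theorem \ref{thm-stokes}. \qed

\section{\bf Nonlinear problem}\label{nonlinear}

We now prove Theorem \ref{thm-navier}. Its hypotheses give $\al-\frac2q=\frac np-1$ and $\frac np<1+\al<3$. In particular $3p>n$. Let $M=\|h\|_{\dot B^{n/p-1}_{pq,0}(\R_+)}$.

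\subsection{Bilinear estimate}
Put $N_{b,\rho}(w)=[w]_{0,b,\rho}+[w]_{1,b,\rho}$. Let $X$ be the Banach space of measurable $w:(0,\infty)\to L^{p_0}_\sigma$ with $\|w\|_X=N_{p_0,\infty}(w)<\infty$. For $u,w\in X$ we have $\|(u\otimes w)(t)\|_{p_0/2}=O(t^{n/p_0-1})$, so
\[
B(u,w)=-V[u\otimes w]
\]
is defined. Moreover $\dv(u\otimes w)=u\cdot\na w$. Let $\frac1m=\frac1a+\frac1b$, with $1<m\le r$ and $\be+\frac nm-\frac nr<2$. Theorem \ref{thm-stokes}(2) and H\"older's inequality give
\begin{equation}\label{bil}
[B(u,w)]_{\be,r,\rho}\le c\,[u]_{0,a,\infty}\big([w]_{1,b,\rho}+[w]_{0,b,\rho}\big),
\end{equation}
and the term $[w]_{0,b,\rho}$ can be omitted if $m<n$.

We may take $a=p_0$, $r=b>n$ and $\be\in\{0,1\}$, because then $\frac1m<\frac2n\le1$ and $\be+\frac n{p_0}<2$. Hence there is $c_*=c_*(n,p,p_0)$ such that
\begin{equation}\label{bil2}
N_{b,\rho}(B(u,w))\le c_*\|u\|_X\,N_{b,\rho}(w),\qquad b\in\{p_0,3p\},\quad1\le\rho\le\infty.
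\end{equation}

\subsection{Existence}
By Theorem \ref{thm-stokes}(1), $\|v\|_X\le c\|h\|_{\dot B^{-2/q_0}_{p_0\infty}}\le c\epsilon_*$. Choose $\epsilon_*$ so that this is at most $\frac1{8c_*}$. By \eqref{bil2}, the map $u\mapsto v+B(u,u)$ is a contraction of the ball $\|u\|_X\le\frac1{4c_*}$. By Theorem \ref{thm-stokes}, its fixed point
\[
u=v+B(u,u)
\]
is a weak solution of \eqref{NS}.

The linear operator $K=B(u,\cdot)$ satisfies $N_{b,\rho}(Kw)\le\frac14N_{b,\rho}(w)$ for all $b,\rho$ in \eqref{bil2}. Therefore $u=\sum_{k\ge0}K^kv$ in $X$, and
\[
N_{b,\rho}(u)\le\tfrac43N_{b,\rho}(v)\le c\|h\|_{\dot B^{n/b-1}_{b\rho}}.
\]
The choice $(b,\rho)=(p_0,q_0)$ shows that $u\in L^{q_0}(0,\infty;L^{p_0}(\R_+))$. The choice $b=3p$, together with \eqref{embed}, shows that
\begin{equation}\label{3p}
N_{3p,\infty}(u)+N_{3p,q}(u)\le cM.
\end{equation}

\subsection{Boundedness in $L^q(0,\infty;\dot B^\al_{p1}(\R_+))$}
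First use \eqref{bil} with $a=b=3p$ and $m=r=\frac{3p}2$. By \eqref{3p},
\[
[B(u,u)]_{\be,3p/2,q}\le cM^2,\qquad\be=0,1.
\]
By Theorem \ref{thm-stokes}(1) and \eqref{embed}, $[v]_{\be,3p/2,q}\le cM$ provided that $\frac{2n}{3p}<1+\be$. This always holds for $\be=1$, and it holds for $\be=0$ when $p\ge n$. Thus
\[
[u]_{1,3p/2,q}\le c(M+M^2),\qquad\text{and}\qquad[u]_{0,3p/2,q}\le c(M+M^2)\quad\text{if }p\ge n.
\]
Next use \eqref{bil} with $a=3p$, $b=\frac{3p}2$, $m=r=p$ and $\be=\al<2$. The term $[u]_{0,3p/2,q}$ is needed only when $p\ge n$, so $[B(u,u)]_{\al,p,q}\le cM(M+M^2)$. Finally $[v]_{\al,p,q}\le cM$, because $\frac np<1+\al$. Hence
\[
\|u\|_{L^q(0,\infty;\dot B^\al_{p1}(\R_+))}\le[u]_{\al,p,q}\le c(M+M^3)<\infty.
\]

\subsection{Uniqueness in $L^{q_0}(0,\infty;L^{p_0}(\R_+))$}
Write $Y(I)=L^{q_0}(I;L^{p_0}(\R_+))$. Suppose first that $z\in Y(0,\infty)$ is a weak solution of \eqref{St} with $h=0$ and $\F=0$. Let $\nu>0$ and $\phi\in\mathcal D$. Approximating $\Phi=e^{-\nu t}\phi$ by cutting off in time, we get from \eqref{weak}
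\[
\langle\hat z(\nu),(\nu+A)\phi\rangle=0,\qquad\text{where }\hat z(\nu)=\int_0^\infty e^{-\nu t}z(t)\,dt\in L^{p_0}_\sigma.
\]
By Lemma \ref{core} this holds for all $\phi\in D(A_{p_0'})$, and $\nu+A$ maps that domain onto $L^{p_0'}_\sigma$. So $\hat z(\nu)=0$ for all $\nu>0$, and $z=0$.

Now let $u,\bar u\in Y(0,\infty)$ be weak solutions of \eqref{NS}. Put $w=u-\bar u$ and $\F=-(u\otimes w+w\otimes\bar u)$. By \eqref{S2},
\[
\|V[\F](t)\|_{p_0}\le c\int_0^t(t-\tau)^{\frac1{q_0}-1}\big(\|u(\tau)\|_{p_0}+\|\bar u(\tau)\|_{p_0}\big)\|w(\tau)\|_{p_0}\,d\tau.
\]
By the Hardy--Littlewood--Sobolev inequality, this kernel maps $L^{q_0/2}$ into $L^{q_0}$. So $V[\F]\in Y(0,\infty)$, and $w=V[\F]$ by the previous paragraph. If $w=0$ on $(0,T)$ for some $T\ge0$, the same inequality on $I=(T,T+\delta)$ gives
\[
\|w\|_{Y(I)}\le c\big(\|u\|_{Y(I)}+\|\bar u\|_{Y(I)}\big)\|w\|_{Y(I)}.
\]
Since $q_0<\infty$, there is $\delta>0$, independent of $T$, for which the right side is at most $\frac12\|w\|_{Y(I)}$. Taking $T=0,\delta,2\delta,\dots$ in turn, we get $w=0$. This proves Theorem \ref{thm-navier}. \qed

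\appendix

\section{\bf Proof of Lemma \ref{core}}\label{app}

Let $J$ be a mollifier in $x'$ with compactly supported kernel. Let $\chi_R=\chi(x_n/R)$, where $R\ge1$ and $\chi\in C_c^\infty([0,\infty))$ equals $1$ on $[0,1]$. For $g\in W^{2,r}\cap W_0^{1,r}$ with values in ${\mathbb R}^{n-1}$, put
\[
\psi(x)=\int_0^{x_n}Jg(x',y)\,dy,\qquad Lg=\big(\partial_n(\chi_R\psi),\,-\dv_{x'}(\chi_R\psi)\big).
\]
For fixed $J$ and $R$, the operator $L$ is bounded for the $W^{2,r}$ norm. If $g\in C_c^\infty(\overline{\R_+})$ vanishes on the boundary, then $Lg\in\mathcal D$. Such $g$ are dense in $W^{2,r}\cap W_0^{1,r}$, as one sees by mollifying and truncating the odd extension. So the range of $L$ lies in the closure of $\mathcal D$.

Let $\phi=(g,\phi_n)\in D(A_r)$. Since $\partial_n\phi_n=-\dv_{x'}g$ and $\phi_n|_{x_n=0}=0$, we have
\[
Lg=\chi_RJ\phi+\big((\partial_n\chi_R)\psi,\,0\big).
\]
For $k\le2$ the functions $x_n^{-1}\na^k\psi$ belong to $L^r(\{x_n>1\})$. For $\psi$ and its tangential derivatives this is Hardy's inequality, and for the other derivatives it follows from $\partial_n\psi=Jg$. Hence
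\[
\|(\partial_n\chi_R)\psi\|_{W^{2,r}}\le c\sum_{k\le2}\|x_n^{-1}\na^k\psi\|_{L^r(\{x_n>R\})}\to0\quad\text{as }R\to\infty.
\]
Thus $J\phi$ lies in the closure of $\mathcal D$. Letting $J$ tend to the identity, we see that $\phi$ does too. \qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BKR} L. C. Berselli, A. Kaltenbach and M. R\r{u}\v{z}i\v{c}ka, \emph{Energy conservation for weak solutions of incompressible Newtonian fluid equations in H\"older spaces with Dirichlet boundary conditions in the half-space}, arXiv:2408.05077.

\bibitem{BM} W. Borchers and T. Miyakawa, \emph{$L^2$ decay for the Navier--Stokes flow in halfspaces}, Math. Ann. 282 (1988), 139--155.

\bibitem{BG} D. Breit and A. Gaudin, \emph{Optimal regularity results for the Stokes--Dirichlet problem}, arXiv:2511.19091.

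\bibitem{CPS} M. Cannone, F. Planchon and M. Schonbek, \emph{Strong solutions to the incompressible Navier--Stokes equations in the half-space}, Comm. Partial Differential Equations 25 (2000), 903--924.

\bibitem{CJ} T. Chang and B. J. Jin, \emph{Global in time solvability of the Navier--Stokes equations in the half-space}, arXiv:1809.07025.

\bibitem{CJ2} T. Chang and B. J. Jin, \emph{Global well-posedness of the half space problem of the Navier--Stokes equations in critical function spaces of limiting case}, arXiv:2004.06492.

\bibitem{CJ3} T. Chang and B. J. Jin, \emph{Global well-posedness and time-decay estimates of the Navier--Stokes equations in exterior domains for critical data}, arXiv:2408.01973.

\bibitem{CMT} M. Costabel, A. McIntosh and R. J. Taggart, \emph{Potential maps, Hardy spaces, and tent spaces on special Lipschitz domains}, Publ. Mat. 57 (2013), 295--331.

\bibitem{DZ} R. Danchin and P. Zhang, \emph{Inhomogeneous Navier--Stokes equations in the half-space, with only bounded density}, J. Funct. Anal. 267 (2014), 2371--2436.

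\bibitem{FJR} E. B. Fabes, B. F. Jones and N. M. Rivi\`ere, \emph{The initial value problem for the Navier--Stokes equations with data in $L^p$}, Arch. Rational Mech. Anal. 45 (1972), 222--240.

\bibitem{FS} R. Farwig and H. Sohr, \emph{Generalized resolvent estimates for the Stokes system in bounded and unbounded domains}, J. Math. Soc. Japan 46 (1994), 607--643.

\bibitem{FSV} R. Farwig, H. Sohr and W. Varnhorn, \emph{On optimal initial value conditions for local strong solutions of the Navier--Stokes equations}, Ann. Univ. Ferrara 55 (2009), 89--110.

\bibitem{Ga} A. Gaudin, \emph{On homogeneous Sobolev and Besov spaces on the whole and the half space}, arXiv:2211.07707.

\bibitem{HK} B. H. Haak and P. C. Kunstmann, \emph{On Kato's method for Navier--Stokes equations}, J. Math. Fluid Mech. 11 (2009), 492--535.

\bibitem{Ka} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in ${\mathbb R}^m$, with applications to weak solutions}, Math. Z. 187 (1984), 471--480.

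\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Mc} M. McCracken, \emph{The resolvent problem for the Stokes equations on halfspace in $L_p$}, SIAM J. Math. Anal. 12 (1981), 201--228.

\bibitem{Ry} V. S. Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. (2) 60 (1999), 237--257.

\bibitem{Tr} H. Triebel, \emph{Interpolation theory, function spaces, differential operators}, North-Holland, 1978.

\bibitem{Uk} S. Ukai, \emph{A solution formula for the Stokes equation in ${\mathbb R}^n_+$}, Comm. Pure Appl. Math. 40 (1987), 611--621.

\bibitem{We} F. B. Weissler, \emph{The Navier--Stokes initial value problem in $L^p$}, Arch. Rational Mech. Anal. 74 (1980), 219--230.

\end{thebibliography}

\end{document}
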